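\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Deformations of log symplectic structures]{Deformations of log symplectic structures:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M\u{a}rcu\c{t} and Osorno Torres on Poisson structures near a compact log symplectic structure. One part of that theorem is false as stated, in the $C^1$-topology. We give a counterexample, and we prove this part in the $C^{1,\kappa}$-topology for every $\kappa>0$, and in the $C^1$-topology for a modified family of deformations.
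\end{abstract}

\maketitle

\section{Introduction}

A bivector $\pi$ on a manifold $M$ is \emph{Poisson} if the bracket $\{f,g\}=\pi(df,dg)$ satisfies the Jacobi identity. It is \emph{log symplectic} if, in addition, $\dim M=2n$ and $\wedge^n\pi$ vanishes transversally. The zero set $Z$ of $\wedge^n\pi$ is then a hypersurface, the \emph{singular locus}, and $\omega:=\pi^{-1}$ is a symplectic form on $M\setminus Z$. Throughout, $M$ is compact without boundary, all tensors are smooth, and no orientability is assumed.

Nest and Tsygan \cite{NT} studied these structures by means of Melrose's b-geometry \cite{Melrose}. Radko \cite{Radko} classified them on compact oriented surfaces, and Guillemin, Miranda and Pires \cite{GMP} developed the theory in all dimensions. Their deformations were described by M\u{a}rcu\c{t} and Osorno Torres \cite{MO}; for a holomorphic counterpart see \cite{MPS}. This paper gives a simpler proof of the main theorem of \cite{MO} and corrects its statement.

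\vspace{0.2cm}

The deformations are built as follows. Choose a tubular neighborhood $p:E\to Z$ with a fiber metric, and a smooth function $\lambda:M\setminus Z\to(0,\infty)$ that equals the fiber norm on the disc bundle of radius $1/2$ and equals $1$ outside the open unit disc bundle. For closed forms $\varpi\in\Omega^2(M)$ and $\gamma\in\Omega^1(Z)$, put
\[
\omega^{\varpi}_{\gamma}:=\omega+\varpi+d\log\lambda\wedge p^*\gamma .
\]
When this is nondegenerate as a b-form (see Section \ref{bgeom}), its inverse is denoted by $\pi^{\varpi}_{\gamma}$. Fix closed forms $\varpi_1,\dots,\varpi_l$ and $\gamma_1,\dots,\gamma_k$ representing bases of $H^2(M)$ and $H^1(Z)$. For $(\epsilon,\delta)\in\R^l\times\R^k$, write
\[
\varpi_\epsilon:=\sum\epsilon_i\varpi_i,\qquad
\gamma_\delta:=\sum\delta_i\gamma_i,\qquad
\omega_{\epsilon,\delta}:=\omega^{\varpi_\epsilon}_{\gamma_\delta},\qquad
\pi_{\epsilon,\delta}:=\pi^{\varpi_\epsilon}_{\gamma_\delta}.
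\]

\begin{theorem}\label{main}
Let $(M,\pi,Z)$ be a compact log symplectic manifold.
\begin{enumerate}[(a)]
\item For all small $(\epsilon,\delta)$, the bivector $\pi_{\epsilon,\delta}$ is defined and is log symplectic with singular locus $Z$.
\item Given $\kappa\in(0,1]$ and $R>0$, there is a $C^1$-open neighborhood $\mathcal U$ of $\pi$ such that every Poisson structure $\pi'\in\mathcal U$ with $\|\pi'-\pi\|_{C^{1,\kappa}}\le R$ is isomorphic to some $\pi_{\epsilon,\delta}$. If the restriction map $H^2(M)\to H^2(M\setminus Z)$ is injective, the H\"older bound can be omitted.
\item There is a $C^0$-neighborhood $\mathcal D\subset\Diff(M)$ of $\id_M$ such that, for $\varphi\in\mathcal D$, the equality $\varphi_*\pi^{\varpi}_{\gamma}=\pi^{\varpi'}_{\gamma'}$ forces $[\varpi]=[\varpi']$ and $[\gamma]=[\gamma']$. In particular, $\varphi_*\pi_{\epsilon,\delta}=\pi_{\epsilon',\delta'}$ forces $(\epsilon,\delta)=(\epsilon',\delta')$.
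\end{enumerate}
\end{theorem}

Thus the conclusion of (b) holds on a $C^{1,\kappa}$-open neighborhood of $\pi$, and in particular on a $C^2$-open one.

Part (a) is as in \cite[Theorem 1]{MO}. Part (c) is stronger than in \cite{MO}, where $\mathcal D$ is a $C^1$-neighborhood. Part (b) is weaker: in \cite{MO} it is asserted for every $M$ with no H\"older bound. We do not prove that assertion, because it is false.

\begin{proposition}\label{counter}
There are a log symplectic structure $\pi$ on $S^2$, a choice of $E,\lambda,\varpi_1,\gamma_1$, and Poisson structures $\pi_m$ converging to $\pi$ in the $C^1$-topology, such that no $\pi_m$ is isomorphic to any $\pi_{\epsilon,\delta}$.
\end{proposition}

So Theorem \ref{main}(b) is sharp in the H\"older scale. The obstruction is that $C^1$-small perturbations can require arbitrarily large $\epsilon$, for which $\omega_{\epsilon,\delta}$ may be degenerate. If other representatives are allowed for large parameters, all three assertions of \cite{MO} hold in the $C^1$-topology.

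\begin{theorem}\label{Cone}
For every compact log symplectic manifold $(M,\pi,Z)$ there are a convex open neighborhood $B$ of $0$ in $\R^l\times\R^k$ and log symplectic structures $\widetilde\pi_{\epsilon,\delta}$, $(\epsilon,\delta)\in B$, each of the form $\pi^{\varpi}_{\gamma}$ with $[\varpi]=[\varpi_\epsilon]$ and $[\gamma]=[\gamma_\delta]$, such that:
\begin{enumerate}[(a)]
\item $\widetilde\pi_{\epsilon,\delta}=\pi_{\epsilon,\delta}$ for all small $(\epsilon,\delta)$;
\item every Poisson structure in some $C^1$-open neighborhood of $\pi$ is isomorphic to a member of the family;
\item no two distinct members are related by an element of $\mathcal D$.
\end{enumerate}
\end{theorem}

We keep the plan of \cite{MO}, which is to move the singular locus back to $Z$ and then apply Moser's argument. The longest step there is the first. The perturbed locus is translated onto $Z$, the coefficients of the resulting bivector are estimated through integral formulas, and the non-orientable case is reduced to a double cover. In that step the Pfaffian of the perturbed structure serves to locate its zero set. Here \emph{the Pfaffian itself is taken as the new normal coordinate}. The coefficients to be controlled then become components of Weinstein's modular vector field \cite{Weinstein}, so their continuity is immediate, and orientability plays no role. The identity behind this, Lemma \ref{modular}, is a standard property of the modular vector field (cf.\ \cite{GMP}); the new point is this use of it.

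For part (c), an explicit primitive replaces the isotopy of $(M,Z)$ constructed in \cite{MO}. The computation is close in spirit to the functoriality results for b-cohomology in \cite{Scott,MO}, but does not use them. No result of \cite{MO} is used below.

\vspace{0.2cm}

Section \ref{bgeom} recalls, with proofs, the b-geometry that we need. Section \ref{stab} treats the singular locus, and Section \ref{proofs} proves the two theorems. Section \ref{example} contains the counterexample and identifies the step of \cite{MO} that fails.

\section{Background from b-geometry}\label{bgeom}

An \emph{adapted chart} on $E$ consists of coordinates $x=(x_1,\dots,x_{2n-1})$ pulled back from $Z$ and a linear fiber coordinate $t$ such that $|t|$ is the fiber norm. Locally $t$ is unique up to sign, and $d\log\lambda=dt/t$ for $|t|\le1/2$. Estimates near $Z$ are understood in finitely many such charts, with $x$ ranging over compact sets that cover $Z$.

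The vector fields tangent to $Z$ are the sections of the \emph{b-tangent bundle} $T_ZM$. It equals $TM$ off $Z$, and in an adapted chart it has the frame $t\partial_t,\partial_{x_i}$, with dual frame $dt/t,dx_i$. Sections of $\wedge^2T_ZM$ are \emph{b-bivectors} and sections of $\wedge^\bullet T_Z^*M$ are \emph{b-forms}. Their coefficients in these frames are called \emph{b-coefficients}. We measure them with a fixed metric on $T_ZM$.

\subsection{b-cohomology}
Every b-form can be written uniquely as
\begin{equation}\label{split}
\zeta=\alpha+d\log\lambda\wedge p^*\theta,\qquad \alpha\in\Omega^\bullet(M),\quad\theta\in\Omega^{\bullet-1}(Z).
\end{equation}
Indeed, if $c_I(t,x)$ is the b-coefficient of $\frac{dt}{t}\wedge dx_I$ in $\zeta$, then the only possible choice is $\theta=\sum c_I(0,x)\,dx_I$. With this choice $\alpha$ is smooth: near $Z$, its coefficient of $dt\wedge dx_I$ is
\begin{equation}\label{quot}
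\frac{c_I(t,x)-c_I(0,x)}{t},
\end{equation}
and its other coefficients are b-coefficients of $\zeta$.

Since $d\zeta=d\alpha-d\log\lambda\wedge p^*d\theta$, the b-form $\zeta$ is closed (respectively, the differential of a b-form) if and only if $\alpha$ and $\theta$ are both closed (respectively, exact). This is the Mazzeo--Melrose theorem \cite{Melrose}.

\subsection{The modular identity}
In an adapted chart, $\mu:=t^{-1}\wedge^n\pi$ is smooth and nowhere zero, by transversality. For any bivector $w$, define functions $h(w)$ and $a_i(w)$ by
\[
\wedge^n w=h(w)\,\mu,\qquad L_{X_i}\mu=a_i(w)\,\mu,\quad\text{where } X_i:=w(dx_i,\cdot).
\]
The Pfaffian $h(w)$ is a polynomial in the coefficients of $w$, and $h(\pi)=t$. Each $a_i$ is a linear differential operator of order one with smooth coefficients. For Poisson $w$, the $a_i(w)$ are, up to sign, components of the modular vector field.

\begin{lemma}\label{modular}
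If $w$ is Poisson and $h=h(w)$, then $w(dh,dx_i)=a_i(w)\,h$.
\end{lemma}

\begin{proof}
The Hamiltonian vector field $X_i$ preserves $w$, hence also $\wedge^nw$. Therefore
$0=L_{X_i}(h\mu)=\big(w(dx_i,dh)+a_i(w)\,h\big)\mu$.
\end{proof}

For $w=\pi$ this reads $\pi(dt,dx_i)=t\,a_i(\pi)$. So $\pi$ is a b-bivector, and it is nondegenerate as such because $\wedge^n\pi=t\mu$. Hence $\omega$ is a closed nondegenerate b-two-form. Conversely, the inverse of a closed nondegenerate b-two-form is Poisson on $M\setminus Z$, hence on $M$, and its top power vanishes transversally, exactly along $Z$. This is the correspondence of \cite{GMP}.

By \eqref{split}, every closed b-two-form is some $\omega^\varpi_\gamma$, and it is cohomologous to exactly one $\omega_{\epsilon,\delta}$. We call $(\epsilon,\delta)$ its \emph{parameters}.

\subsection{Moser's argument}
Let $\mathcal W$ be an open ball around $\omega$ in the space of closed b-two-forms with the supremum norm, so small that all its elements are nondegenerate. The next lemma is the b-version \cite{NT,GMP} of Moser's theorem \cite{Moser}.

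\begin{lemma}\label{moser}
Elements of $\mathcal W$ with the same parameters have isomorphic inverses.
\end{lemma}

\begin{proof}
Let $\omega_0,\omega_1\in\mathcal W$ with $\omega_1-\omega_0=d\beta$ for a b-form $\beta$. For $s\in[0,1]$ we have $\omega_s:=\omega_0+s\,d\beta\in\mathcal W$, so $\iota_{Y_s}\omega_s=-\beta$ defines a vector field $Y_s$ on $M$ tangent to $Z$. Its flow $\phi_s$ preserves $M\setminus Z$, where $\frac{d}{ds}\phi_s^*\omega_s=\phi_s^*(d\beta+d\iota_{Y_s}\omega_s)=0$. Thus $(\phi_1)_*\omega_0^{-1}=\omega_1^{-1}$ on $M\setminus Z$, and by density on $M$.
\end{proof}

\section{Straightening the singular locus}\label{stab}

The $C^1$-topology is metrizable, so statements about neighborhoods of $\pi$ can be checked on sequences.

\begin{lemma}\label{straight}
Let $\pi_m$ be Poisson structures converging to $\pi$ in the $C^1$-topology. For large $m$, the structure $\pi_m$ is isomorphic to $\omega_m^{-1}$, where $\omega_m\in\mathcal W$ and $\omega_m\to\omega$ uniformly as b-forms. If the $\pi_m$ are bounded in $C^{1,\kappa}$, then the b-coefficients $c$ of $\omega_m$ satisfy
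\begin{equation}\label{holder}
|c(t,x)-c(0,x)|\le C|t|^\kappa\qquad\text{for }|t|\le 1/2,
\end{equation}
with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Let $\chi$ be an even, compactly supported smooth function on $\R$ with $\chi=1$ on $[-1,1]$. Put $h_m:=h(\pi_m)$, and define $\psi_m:M\to M$ to be the identity outside $E$ and
\[
\psi_m(t,x):=\big(t+\chi(t)\,(h_m(t,x)-t),\ x\big)
\]
on $E$. Replacing $t$ by $-t$ changes the sign of $\mu$ and of $h_m$, so $\psi_m$ does not depend on the chart. Since $h_m\to t$ in $C^1$ on compact sets, $\psi_m\to\id_M$ in $C^1$. Hence, for large $m$, $\psi_m$ is a diffeomorphism, and $\psi_m^{-1}\to\id_M$ in $C^1$. It follows that $\sigma_m:=(\psi_m)_*\pi_m$ converges uniformly to $\pi$ as an ordinary bivector, and so also as a b-bivector outside $\{|t|<1/2\}$.

For large $m$, the map $\psi_m^{-1}$ sends $\{|t|\le1/2\}$ into $\{|t|<1\}$, where $\psi_m=(h_m,x)$. By Lemma \ref{modular}, on $\{|t|\le1/2\}$ we therefore have
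\begin{equation}\label{key}
\begin{aligned}
\sigma_m(dt,dx_i)&=\pi_m(dh_m,dx_i)\circ\psi_m^{-1}=t\cdot\big(a_i(\pi_m)\circ\psi_m^{-1}\big),\\
\sigma_m(dx_i,dx_j)&=\pi_m(dx_i,dx_j)\circ\psi_m^{-1}.
\end{aligned}
\end{equation}
So $\sigma_m$ is a b-bivector. As $a_i$ has order one, the b-coefficients of $\sigma_m$ converge uniformly to those of $\pi$. Thus $\sigma_m$ is nondegenerate for large $m$, and the closed b-forms $\omega_m:=\sigma_m^{-1}$ converge uniformly to $\omega$.

If the $\pi_m$ are bounded in $C^{1,\kappa}$, then $a_i(\pi_m)$ and $\pi_m(dx_i,dx_j)$ are bounded in $C^{0,\kappa}$. The maps $\psi_m^{-1}$ preserve the fibers and are uniformly Lipschitz, so \eqref{key} gives \eqref{holder} for $\sigma_m$. The bound passes to $\omega_m$ by the matrix identity $P^{-1}-Q^{-1}=P^{-1}(Q-P)Q^{-1}$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{Cone}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}, parts (a) and (b)]
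For small $(\epsilon,\delta)$ we have $\omega_{\epsilon,\delta}\in\mathcal W$. This proves (a).

For (b), let $\pi_m\to\pi$ and $\omega_m$ be as in Lemma \ref{straight}, and let $(\epsilon_m,\delta_m)$ be the parameters of $\omega_m$. It suffices to show that they tend to $0$ under either hypothesis of (b). For then $\omega_{\epsilon_m,\delta_m}\in\mathcal W$ for large $m$, and Lemma \ref{moser} shows that $\pi_m$ is isomorphic to $\pi_{\epsilon_m,\delta_m}$.

Decompose $\omega_m-\omega=\alpha_m+d\log\lambda\wedge p^*\theta_m$, so that $[\alpha_m]=[\varpi_{\epsilon_m}]$ and $[\theta_m]=[\gamma_{\delta_m}]$. The coefficients of $\theta_m$ are restrictions to $Z$ of b-coefficients of $\omega_m-\omega$, so $\theta_m\to0$ uniformly. Its periods then tend to $0$, and hence $\delta_m\to0$. It also follows that $\alpha_m\to0$ uniformly on compact subsets of $M\setminus Z$.

If $H^2(M)\to H^2(M\setminus Z)$ is injective, then the periods over finitely many cycles in $M\setminus Z$ are linear coordinates on $H^2(M)$. Hence $\epsilon_m\to0$.

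If the $\pi_m$ are bounded in $C^{1,\kappa}$, then by \eqref{quot} and \eqref{holder} the ordinary coefficients of $\alpha_m$ on $\{|t|\le1/2\}$ are bounded by a fixed multiple of the integrable function $|t|^{\kappa-1}$. By dominated convergence, $\int_M\alpha_m\wedge\beta\to0$ for every closed $(2n-2)$-form $\beta$ with values in the orientation bundle. By Poincar\'e duality \cite[\S7]{BT}, finitely many of these integrals are linear coordinates on $H^2(M)$. Hence again $\epsilon_m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (c)]
Let $K:=\{|t|\le1\}$ and $U:=\{|t|<2\}$. Fix a Riemannian metric on $M$, and $r>0$ smaller than its injectivity radius, the distance from $K$ to $M\setminus U$, and the distance from $\overline U$ to $M\setminus E$. Let $\mathcal D$ consist of the diffeomorphisms that move every point by less than $r$. For $\varphi\in\mathcal D$ we have $\varphi^{-1}(K)\subset U$, and the homotopy from $\id_M$ to $\varphi$ along shortest geodesics keeps $U$ inside $E$.

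Suppose that $\varphi_*\pi^\varpi_\gamma=\pi^{\varpi'}_{\gamma'}$. Then $\varphi(Z)=Z$, and $\varphi$ pulls $\zeta:=\omega^{\varpi'}_{\gamma'}$ back to $\omega^\varpi_\gamma$. By the Mazzeo--Melrose theorem, it suffices to show that $\varphi^*\zeta-\zeta$ is the differential of a b-form.

Write $\zeta=\alpha+d\log\lambda\wedge\tau$ as in \eqref{split}, with $\tau=p^*\theta$ closed on $E$. By homotopy invariance, $\varphi^*\alpha-\alpha$ is exact on $M$, and $\varphi^*\tau=\tau+df$ on $U$ for some $f\in C^\infty(U)$. The function $g:=\log\big((\lambda\circ\varphi)/\lambda\big)$ extends smoothly across $Z$, because two local defining functions of $Z$ differ by a nowhere zero smooth factor. On $U$ we have
\begin{align*}
\varphi^*(d\log\lambda\wedge\tau)-d\log\lambda\wedge\tau
&=dg\wedge\varphi^*\tau+d\log\lambda\wedge df\\
&=d\big(g\,\varphi^*\tau-f\,d\log\lambda\big).
\end{align*}
The left-hand side and the b-form in the last parentheses are supported in the compact set $K\cup\varphi^{-1}(K)\subset U$. So the identity extends by zero to $M$.
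\end{proof}

\begin{proof}[Proof of Theorem \ref{Cone}]
Let $B$ be the set of parameters of elements of $\mathcal W$. It is convex because $\mathcal W$ is. It is open because $\mathcal W$ is open and adding $\omega_{\epsilon,\delta}-\omega$ to a form shifts its parameters by $(\epsilon,\delta)$. For each $(\epsilon,\delta)\in B$ choose an element of $\mathcal W$ with these parameters, taking $\omega_{\epsilon,\delta}$ whenever it lies in $\mathcal W$, and let $\widetilde\pi_{\epsilon,\delta}$ be its inverse. Then (a) is clear, (b) follows from Lemmas \ref{straight} and \ref{moser}, and (c) follows from Theorem \ref{main}(c).
\end{proof}

\section{A counterexample}\label{example}

We use the regularized volume of Radko \cite[\S2.5]{Radko}. Let $w$ be a log symplectic structure on a compact oriented surface, and let $h$ be a smooth function that vanishes linearly on its singular locus and nowhere else. Radko proves that the limit
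\[
V(w):=\lim_{s\to0}\int_{|h|>s}w^{-1}
\]
exists and does not depend on $h$. Consequently, isomorphic structures on $S^2$ have the same value of $|V|$.

\begin{proof}[Proof of Proposition \ref{counter}]
On $S^2$, let $z\in[-1,1]$ be the height and $\vartheta\in\R/\mathbb Z$ the angle, so that $\Omega:=dz\wedge d\vartheta$ is an area form of total area $2$. Take $\pi:=z\,\Omega^{-1}$, which is, up to normalization, the structure in \cite[Example 1]{MO}. Its singular locus is the equator. Let $E$ be the complement of the poles, with $p(z,\vartheta)=\vartheta$ and $t=z/\sqrt{1-z^2}$, and let $\lambda$ be an even function of $z$. Take $\varpi_1=\Omega$ and $\gamma_1=d\vartheta$.

\emph{Step 1. The family $\pi_{\epsilon,\delta}$ has bounded volume.} We have
\[
\omega_{\epsilon,\delta}=u(z)\,\Omega,\qquad u(z)=\epsilon+\frac1z+\delta\,\frac{\lambda'(z)}{\lambda(z)}.
\]
Suppose that $\pi_{\epsilon,\delta}$ is defined. Then $u$ has no zeros, and $\delta\ne-1$, since otherwise $u$ has no pole. As $u\sim(1+\delta)/z$ near $z=0$, the function $u$ has opposite signs on the two hemispheres. Since $u(\pm1)=\epsilon\pm1$, this gives $|\epsilon|<1$. Moreover $u-\epsilon$ is odd, so
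\[
|V(\pi_{\epsilon,\delta})|=2|\epsilon|<2.
\]

\emph{Step 2. The volume is unbounded on every $C^1$-neighborhood of $\pi$.} For $m\ge2$, put $r_m:=1/\sinh(m^2)$ and $q(y):=y/\sqrt{1+y^2}$, and define
\[
\pi_m:=f_m(z)\,\Omega^{-1},\qquad f_m(z):=\frac{z}{1+q(z/r_m)/m}.
\]
These bivectors are smooth, and they are Poisson because $S^2$ is a surface. They vanish linearly on the equator and nowhere else. With $y=z/r_m$,
\[
f_m'(z)=\frac{1}{1+q(y)/m}-\frac{y\,q'(y)/m}{(1+q(y)/m)^2}.
\]
Since $|q(y)|\le1$ and $|y\,q'(y)|\le1$ for all $y$, we get $f_m\to z$ in $C^1([-1,1])$. Hence $\pi_m\to\pi$ in the $C^1$-topology. On the other hand,
\begin{equation}\label{bad}
\pi_m^{-1}=\omega+\frac{\Omega}{m\sqrt{z^2+r_m^2}},
\end{equation}
and $V(\pi)=0$, so
\[
V(\pi_m)=\frac1m\int_{-1}^1\frac{dz}{\sqrt{z^2+r_m^2}}=\frac2m\operatorname{arsinh}(1/r_m)=2m.
\]
By Step 1, $\pi_m$ is not isomorphic to any $\pi_{\epsilon,\delta}$.
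\end{proof}

\begin{remark}
For any choice of $E,\lambda,\varpi_1,\gamma_1$, the volume $V(\pi_{\epsilon,\delta})$ is linear in $(\epsilon,\delta)$. So no choice allows a whole $C^1$-neighborhood of this $\pi$ to be covered with bounded parameters.

The step that fails in \cite{MO} is the claim, in the proof of Lemma 5 there, that the decomposition \eqref{split} of closed b-forms is $C^0$-continuous. The difference quotient \eqref{quot} is not controlled by the supremum norm. Indeed, the forms \eqref{bad} converge to $\omega$ uniformly as b-forms, while their parameters are $(m,0)$.
\end{remark}

\end{document}
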